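\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[A short proof of hypercontractivity on high dimensional expanders]
{A short proof of hypercontractivity on high dimensional expanders:\\
\footnotesize Conditional second moments in $\epsilon$-product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the hypercontractive inequality of Gur, Lifshitz,
and Liu for high dimensional expanders. It applies one elementary quadratic
inequality once per coordinate, and needs neither symmetrisation nor
hypercontractivity on any other space. The proof also strengthens the
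inequality: on an $\epsilon$-product space with $k$ coordinates, the
degree-$d$ inequality holds with exponential constants and with no additive
error once $\epsilon\le(2k)^{-Cd}$. As consequences, we obtain
hypercontractivity and Fourier concentration for global functions in the same
range.
\end{abstract}

\maketitle

\section{Introduction}

High dimensional expanders (HDX) are simplicial complexes all of whose links
are spectral expanders. Although they can be very sparse, the vertices of a
random face behave in many ways like independent random variables. This has
led to a theory of Boolean functions on HDX, beginning with the work of
Dikstein et al.~\cite{DDFH}.

A basic tool in the analysis of Boolean functions is Bonami's lemma, the bound
$\|f\|_4^4\le9^d\|f\|_2^4$ for functions of degree $d$ on the cube. Its
textbook proof \cite[Chapter 9]{OD} isolates a coordinate, expands a fourth
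power, and uses Cauchy--Schwarz. In a general product space the lemma fails,
and Keevash et al.~\cite{KLLM,KLLM2} showed that it can be repaired by adding
generalised influences to the right hand side. Gur, Lifshitz, and
Liu~\cite{GLL} extended this to HDX by building a calculus of approximate
Efron--Stein decompositions. Hopkins~\cite{Hop} later found a simpler route to
hypercontractivity on HDX, which first extends Bourgain's symmetrisation
theorem to this setting and then reduces to the cube. This suggests the
following question.

\medskip
\begin{center}
\emph{Can hypercontractivity on HDX be proved as directly as Bonami's lemma?}
\end{center}
\medskip

\subsection{Main results}

We show that it can. As in \cite{GLL}, an $\epsilon$-HDX is treated through
the distribution $\mu$ of a random face $(x_1,\dots,x_k)$, and the expansion
hypothesis is that $\mu$ is \emph{$\epsilon$-product}. We write $f^{\le d}$
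for the low degree part of $f$ and $I^{\le d}_{S,x}[f]$ for its low degree
influences. The definitions are those of \cite{GLL}, and are recalled in
Section~\ref{sec:spaces}. Throughout, $C$ is a sufficiently large absolute
constant.

\begin{thm}\label{thm:main}
Let $1\le d\le k$, and let $\mu$ be an $\epsilon$-product measure on $k$
coordinates with $\epsilon\le(2k)^{-Cd}$. Then every $f\in L^2(\mu)$ satisfies
\[
\|f^{\le d}\|_4^4\le\frac54\sum_{|S|\le d}3^{|S|}\,16^{d-|S|}\,
\E_{x\sim\mu_S}\big[I^{\le d}_{S,x}[f]^2\big].
\]
\end{thm}

The main theorem of Gur, Lifshitz, and Liu \cite[Theorems 1.1 and 7.5]{GLL}
follows at once, since for larger $\epsilon$ its error term alone bounds the
left hand side.

\begin{cor}\label{cor:GLL}
For all $d\ge0$ and $\epsilon\ge0$, every $\epsilon$-product measure $\mu$ on
$k$ coordinates, and every $f\in L^2(\mu)$,
\[
\|f^{\le d}\|_4^4\le20^d\sum_{|S|\le d}(4d)^{|S|}\,
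\E_{x\sim\mu_S}\big[I^{\le d}_{S,x}[f]^2\big]
+O_k(\epsilon^2)\|f\|_2^2\|f\|_\infty^2 .
\]
Moreover, one may replace $(4d)^{|S|}$ by $5^{-|S|}$, and the error term by
$(2k)^{O(d)}\epsilon^2\|f\|_4^4$.
\end{cor}

Call $f$ \emph{$(d,\delta)$-global} if each restriction of at most $d$
coordinates leaves a function whose $2$-norm in the link is at most $\delta$.
For such functions we get the following form of
\cite[Corollary 1.2 and Theorem 7.7]{GLL}. The latter has the constant
$(100d)^d$ and an additive error.

\begin{thm}\label{thm:global}
Let $d$ and $\mu$ be as in Theorem~\ref{thm:main}, and let $f$ be
$(d,\delta)$-global. Then
\[
\|f^{\le d}\|_4^4\le3\cdot28^d\,\delta^2\|f^{\le d}\|_2^2
\le7\cdot28^d\,\delta^2\|f\|_2^2 .
\]
\end{thm}

\subsection{Applications}

The small-set expansion and Kruskal--Katona theorems of \cite{GLL} use
hypercontractivity only through a Fourier concentration theorem
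\cite[Theorem 1.3]{GLL}. We recover that theorem in a quantitative form.

\begin{cor}\label{cor:conc}
Let $d$ and $\mu$ be as in Theorem~\ref{thm:main}, and let $f$ be
$\{0,1\}$-valued and $(d,\delta)$-global. Then
$\|f^{\le d}\|_2^2\le2\cdot4^d\,\delta^{2/3}\|f\|_2^2$.
\end{cor}

\subsection{Techniques}

Both sides of Theorem~\ref{thm:main} are made of quantities of a single kind,
namely
\[
M_B(u)=\E\Big[\E[u^2\mid x_B]^2\Big],\qquad B\subseteq[k].
\]
The left hand side is $M_{[k]}(f^{\le d})$, and the mean square of the
$S$-influence is $M_S$ evaluated at a Laplacian of $f$. We pass from one side
to the other by removing coordinates from $B$. Suppose that $\mu$ is a product
measure, $j\notin B$, the function $a$ does not depend on $x_j$, and $b$ has
mean zero in $x_j$. Expanding a square and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:ideal}
M_{B\cup\{j\}}(a+b)\le M_B(a+2b)+3M_{B\cup\{j\}}(b).
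\end{equation}
In the first term, $j$ is removed and the components involving $j$ are
doubled. In the second, $j$ is kept and we pass to the Laplacian in direction
$j$. Doing this for $j=1,\dots,k$ leaves one term for each set $S$ of kept
coordinates. Its weight is $3^{|S|}$, and each of its components has been
doubled at most $d-|S|$ times, which costs $16^{d-|S|}$.

Two features let this argument run on an HDX with almost no change.
\begin{itemize}
\item We decompose $f$ once, and afterwards only change the coefficients of
its components $f^{=T}$. The proof of Theorem~\ref{thm:main} never decomposes
a product, a truncation, or a restriction. Hence there are no competing
approximate decompositions to compare, and no induction over links.
\item Every error is small relative to $\max_{|T|\le d}\|f^{=T}\|_4^4$, which
is in turn controlled by the right hand side of the theorem. So crude error
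estimates suffice, and they are all absorbed in the last line.
\end{itemize}
The whole proof consists of Lemma~\ref{lem:expansion} and
Section~\ref{sec:proof}. Beyond H\"older's inequality, the only result we quote
is the Riesz--Thorin theorem.

\subsection{Related work}

Hypercontractivity on HDX was proved independently in \cite{GLL} and by Bafna,
Hopkins, Kaufman, and Lovett~\cite{BHKL}. The closest work to ours, and the
simplest earlier proof that we know of, is that of Hopkins~\cite{Hop}. He
proves a $(2\to q)$ inequality for global functions, for every even $q$, with
exponential constants and no additive error, when $\epsilon$ is exponentially
small in $k$. His proof approximately factors the noise operator into
coordinate operators, reorders and localises them to obtain a symmetrisation
theorem, applies hypercontractivity on the cube, and bounds the resulting sum
following O'Donnell and Zhao~\cite{Zhao}. Here \eqref{eq:ideal} takes the place
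of these stages, though we treat only $q=4$, which is the case in \cite{GLL}.
We borrow two ideas from \cite{Hop}: working on an HDX one coordinate at a
time, and using interpolation to turn spectral bounds into $L^4$ bounds. For
KKL-type theorems under weaker expansion, see \cite{Hop2}.

The recursion \eqref{eq:ideal} is modelled on the replacement argument of
Keevash et al.~\cite{KLLM} for the $p$-biased cube, which branches in the same
way. Their argument exchanges biased bits for uniform ones and ends with
classical hypercontractivity, while Keller, Lifshitz, and Marcus~\cite{KLM}
use Gaussians instead. Working with $M_B$ makes such auxiliary variables
unnecessary. For independent variables, mixed moments like $M_B$ already arise
from iterating Rosenthal's inequality; see Gin\'e, Lata\l a, and
Zinn~\cite{GLZ}. Finally, the $L^2$ estimates in Lemma~\ref{lem:expansion} are
one-coordinate versions of \cite[Lemmas 3.5 and 4.4]{GLL}, and the pairing of
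terms in its proof comes from there. We prove them from the definition.

\subsection{Organisation}

Section~\ref{sec:spaces} contains the definitions and the one lemma that uses
expansion directly. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}
and Corollary~\ref{cor:GLL}. The remaining two sections are not needed for
these results: Section~\ref{sec:global} treats global functions, and
Section~\ref{sec:app} derives Fourier concentration.

\section{$\epsilon$-product spaces and the operators $A_S$}\label{sec:spaces}

\subsection{Measures and links}

Let $\mu$ be a probability measure on a finite set
$V_1\times\dots\times V_k$. Functions are real valued and defined on the
support of $\mu$, and norms and inner products are taken with respect to
$\mu$. For $S\subseteq[k]$, let $\mu_S$ be the marginal on $S$ and let $V_S$
be its support. The \emph{link} $\mu_x$ of $x\in V_S$ is the conditional
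distribution of the other coordinates given $x$.

\begin{defn}\label{def:product}
The measure $\mu$ is \emph{$\epsilon$-product} if for all $S\subseteq[k]$,
$x\in V_S$, distinct $i,j\notin S$, and $\phi\colon V_j\to\mathbb R$, a sample
$y\sim\mu_x$ satisfies
\[
\big\|\E[\phi(y_j)\mid y_i]-\E[\phi(y_j)]\big\|_{L^2(\mu_x)}
\le\epsilon\,\|\phi(y_j)\|_{L^2(\mu_x)} .
\]
\end{defn}

Equivalently, in every link, a function of one coordinate and a function of
another have correlation at most $\epsilon$ in absolute value. Links of an
$\epsilon$-product measure are clearly $\epsilon$-product.

If the walks on the $1$-skeletons of the links of a complex have all their
nontrivial eigenvalues in $[-\epsilon,\epsilon]$, then a random face, listed
in random order, has an $\epsilon$-product distribution. Indeed, $(y_i,y_j)$
is then a random edge of a link. For a $k$-partite complex, with faces listed
by part, the upper bound $\epsilon$ on the second eigenvalues suffices and
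gives a $(k-1)\epsilon$-product measure. To see this, take the Rayleigh
quotient of a function supported on parts $i$ and $j$ of the link, with mean
zero on each. Corollary~\ref{cor:GLL} therefore covers both kinds of HDX.

\subsection{The Efron--Stein decomposition and influences}

Write $A_Sf=\E[f\mid x_S]$, viewed as a function on the support of $\mu$, and
abbreviate $A_{-j}=A_{[k]\setminus\{j\}}$. We use the usual properties of
conditional expectation. The operator $A_S$ is an orthogonal projection and
contracts every $L^p$-norm. If $S\subseteq T$, then $A_SA_T=A_TA_S=A_S$. If
$u$ depends only on $x_S$, then $A_S[uv]=uA_Sv$.

Define
\[
f^{=T}=\sum_{U\subseteq T}(-1)^{|T\setminus U|}A_Uf,\qquad
f^{\le d}=\sum_{|T|\le d}f^{=T},\qquad
L_S^{\le d}[f]=\sum_{T\supseteq S,\ |T|\le d}f^{=T}.
\]
The function $f^{=T}$ depends only on $x_T$, and M\"obius inversion gives
\begin{equation}\label{eq:mobius}
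A_Tf=\sum_{U\subseteq T}f^{=U}.
\end{equation}
For $x\in V_S$, the \emph{low degree influence} is
$I^{\le d}_{S,x}[f]=\|L_S^{\le d}[f](x,\cdot)\|^2_{L^2(\mu_x)}$. In terms of
$M_B(u)=\|A_B[u^2]\|_2^2$, we have
\[
\|f^{\le d}\|_4^4=M_{[k]}(f^{\le d}),\qquad
\E_{x\sim\mu_S}\big[I^{\le d}_{S,x}[f]^2\big]=M_S\big(L_S^{\le d}[f]\big).
\]

\subsection{Averaging over one coordinate}

In a product space, both left hand sides in the next lemma vanish.

\begin{lem}\label{lem:expansion}
Let $\mu$ be $\epsilon$-product, and put $\eta=\sqrt{2k\epsilon}$.
\begin{enumerate}
\item If $j\notin B$ and $u$ does not depend on $x_j$, then
$\|A_{B\cup\{j\}}u-A_Bu\|_2\le\eta\|u\|_2$.
\item If $j\in T$ and $p\in\{2,4\}$, then
$\|A_{-j}f^{=T}\|_p\le4^{|T|}\eta\max_{U\subseteq T}\|f^{=U}\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
For $B\not\ni j$, let $\Delta_B=A_{-j}A_{B\cup\{j\}}-A_B$. We first show that
$\|\Delta_B\|_{p\to p}\le\eta$ for $p\in\{2,4\}$.

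Let $h=A_{B\cup\{j\}}v$ for some function $v$. Suppose that $U\supseteq B$ and
that $i,j\notin U$ are distinct. Once $x_U$ is fixed, $h$ is a function of
$x_j$ alone. Applying Definition~\ref{def:product} in the link of $x_U$,
squaring, and averaging over $x_U$ gives
$\|A_{U\cup\{i\}}h-A_Uh\|_2\le\epsilon\|h\|_2$. Growing $U$ from $B$ to
$[k]\setminus\{j\}$ one element at a time, we obtain
\[
\|\Delta_Bv\|_2=\|A_{-j}h-A_Bh\|_2\le k\epsilon\|v\|_2 .
\]
Also, $\Delta_B$ has norm at most $2$ on every $L^p$. Both bounds remain valid
for complex valued functions. Thus
$\|\Delta_B\|_{2\to2}\le\min(k\epsilon,2)\le\eta$, and the Riesz--Thorin
theorem gives
$\|\Delta_B\|_{4\to4}\le
\|\Delta_B\|_{2\to2}^{1/2}\|\Delta_B\|_{\infty\to\infty}^{1/2}\le\eta$.

In (1) we have $A_{-j}u=u$, so $A_{B\cup\{j\}}u-A_Bu=\Delta_B^*u$ and the claim
follows. For (2), pair the terms $B$ and $B\cup\{j\}$ in the definition of
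$f^{=T}$. Since $A_Uf=A_UA_Tf$ for $U\subseteq T$, this gives
\[
A_{-j}f^{=T}=\sum_{B\subseteq T\setminus\{j\}}(-1)^{|T|-|B|-1}\Delta_BA_Tf .
\]
Finally, $\|A_Tf\|_p\le2^{|T|}\max_{U\subseteq T}\|f^{=U}\|_p$ by
\eqref{eq:mobius}.
\end{proof}

\section{Proving hypercontractivity}\label{sec:proof}

Let $d$, $\mu$ and $f$ be as in Theorem~\ref{thm:main}. From now on, $T$ and
$T'$ range over sets of size at most $d$. There are at most $(2k)^d$ such
sets. If all the $f^{=T}$ vanish there is nothing to prove, so by homogeneity
we assume that
\begin{equation}\label{eq:normal}
\max_T\|f^{=T}\|_4=1 .
\end{equation}

We write $\gamma$ for $(2k)^{cd}\sqrt\epsilon$, where $c$ is an absolute
constant that may increase from one occurrence to the next. Thus $\gamma$
absorbs factors of size $(2k)^{O(d)}$. The constant $C$ is chosen last, so
that every $\gamma$ below is at most $1/10$.

\subsection{Removing one coordinate}

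Call $(a,b)$ a \emph{$j$-pair} if
\[
a=\sum_{T\not\ni j}c_Tf^{=T},\qquad b=\sum_{T\ni j}c_Tf^{=T},\qquad
\text{where }|c_T|\le2^d\text{ for all }T.
\]
In that case $\|a\|_4,\|b\|_4\le(2k)^{2d}$, and $a$ does not depend on $x_j$.
For every $B\not\ni j$, the two parts of Lemma~\ref{lem:expansion} give
\begin{gather}
\big\|A_{B\cup\{j\}}[a^2]-A_B[a^2]\big\|_2\le\eta\|a\|_4^2\le\gamma,
\label{eq:aa}\\
\big\|A_B[ab]\big\|_2=\big\|A_B[a\,A_{-j}b]\big\|_2
\le\|a\|_4\|A_{-j}b\|_4\le\gamma.\label{eq:ab}
\end{gather}

\begin{lem}\label{lem:step}
If $(a,b)$ is a $j$-pair and $j\notin B$, then
\[
M_{B\cup\{j\}}(a+b)\le M_B(a+2b)+3M_{B\cup\{j\}}(b)+\gamma .
\]
\end{lem}

\begin{proof}
Let $P,Q,R$ be the images of $a^2,ab,b^2$ under $A_{B\cup\{j\}}$, and let
$\bar P,\bar Q,\bar R$ be their images under $A_B$. All six functions have
$2$-norm at most $(2k)^{4d}$. Pointwise, $4QR\le2Q^2+2R^2$, and $Q^2\le PR$ by
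Cauchy--Schwarz. Hence
\[
(P+2Q+R)^2\le P^2+4PQ+2PR+6Q^2+3R^2\le P(P+4Q+8R)+3R^2 .
\]
The left hand side has expectation $M_{B\cup\{j\}}(a+b)$, and
$\E[R^2]=M_{B\cup\{j\}}(b)$. By \eqref{eq:aa} and \eqref{eq:ab}, we have
$\|P-\bar P\|_2\le\gamma$ and $\|\bar Q\|_2\le\gamma$. As $\bar P$ depends only
on $x_B$, it follows that
\begin{align*}
\E[P(P+4Q+8R)]&\le\E[\bar P(P+4Q+8R)]+\gamma\\
&=\E[\bar P(\bar P+4\bar Q+8\bar R)]+\gamma\\
&\le\E[(\bar P+4\bar R)^2]+\gamma\\
&\le\E[(\bar P+4\bar Q+4\bar R)^2]+\gamma=M_B(a+2b)+\gamma.\qedhere
\end{align*}
\end{proof}

\subsection{Iterating over the coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le j\le k$ and $S\subseteq[j]$, let
\[
g_{S,j}=\sum_{T\supseteq S}2^{|(T\setminus S)\cap[j]|}f^{=T},\qquad
\Phi_j=\sum_{S\subseteq[j]}3^{|S|}M_{S\cup\{j+1,\dots,k\}}(g_{S,j}).
\]
Only sets with $|S|\le d$ contribute, and $\Phi_0=\|f^{\le d}\|_4^4$.

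Let $j\ge1$ and $S\subseteq[j-1]$. Splitting the sum according to whether
$j\in T$ writes $g_{S,j-1}=a+b$ for a $j$-pair $(a,b)$, and then
\[
g_{S,j}=a+2b,\qquad g_{S\cup\{j\},j}=b .
\]
So Lemma~\ref{lem:step}, with $B=S\cup\{j+1,\dots,k\}$, bounds the term of $S$
in $\Phi_{j-1}$ by the terms of $S$ and $S\cup\{j\}$ in $\Phi_j$, plus
$3^{|S|}\gamma$. Adding these at most $k(2k)^d$ inequalities gives
\begin{equation}\label{eq:telescope}
\|f^{\le d}\|_4^4\le\Phi_k+\gamma
=\sum_{|S|\le d}3^{|S|}
M_S\Big(\sum_{T\supseteq S}2^{|T\setminus S|}f^{=T}\Big)+\gamma .
\end{equation}

It remains to remove the weights $2^{|T\setminus S|}$. Two distinct sets
$T,T'\supseteq S$ differ at some $j\notin S$, so
$\|A_S[f^{=T}f^{=T'}]\|_2\le\gamma$ by \eqref{eq:ab}. Expanding the square, we
find that whenever all $|c_T|\le2^d$,
\begin{equation}\label{eq:diagonal}
\bigg|M_S\Big(\sum_{T\supseteq S}c_Tf^{=T}\Big)
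-\Big\|\sum_{T\supseteq S}c_T^2A_S\big[(f^{=T})^2\big]\Big\|_2^2\bigg|
\le\gamma .
\end{equation}
Put
\[
J_S=\sum_{T\supseteq S}A_S\big[(f^{=T})^2\big],\qquad
\Psi=\sum_{|S|\le d}3^{|S|}16^{d-|S|}\|J_S\|_2^2 .
\]
The summands of $J_S$ are nonnegative. Hence \eqref{eq:telescope} and
\eqref{eq:diagonal}, with $c_T=2^{|T\setminus S|}\le2^{d-|S|}$, give
$\|f^{\le d}\|_4^4\le\Psi+\gamma$. Moreover $J_T\ge(f^{=T})^2$ for every $T$,
so $\Psi\ge1$ by \eqref{eq:normal}. As $\gamma\le1/10$, we conclude that
\begin{equation}\label{eq:absorb}
\|f^{\le d}\|_4^4\le\Psi+\tfrac1{10}\le\tfrac54\big(\Psi-\tfrac1{10}\big).
\end{equation}
Finally, \eqref{eq:diagonal} with $c_T=1$ gives
\[
\Psi\le\sum_{|S|\le d}3^{|S|}16^{d-|S|}M_S\big(L_S^{\le d}[f]\big)+\gamma ,
\]
and substituting this in \eqref{eq:absorb} proves the theorem.
\end{proof}

\subsection{The case where $\epsilon$ is large}

\begin{proof}[Proof of Corollary~\ref{cor:GLL}]
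Here $f$ is not normalised. For $d=0$, the left hand side and the main term
both equal $\E[f]^4$. The case $d>k$ follows from the case $d=k$, since
$f^{\le d}$ and the influences are the same. So let $1\le d\le k$.

If $\epsilon\le(2k)^{-Cd}$, apply Theorem~\ref{thm:main} and note that
$\frac54\,3^{|S|}16^{d-|S|}\le20^d5^{-|S|}$. Otherwise, the bound
$\|f^{=T}\|_4\le2^{|T|}\|f\|_4$ gives
\[
\|f^{\le d}\|_4^4\le(2k)^{8d}\|f\|_4^4\le(2k)^{(8+2C)d}\epsilon^2\|f\|_4^4 .
\]
This proves the stronger form of the corollary. The first form follows because
$5^{-|S|}\le(4d)^{|S|}$ and $\|f\|_4^4\le\|f\|_2^2\|f\|_\infty^2$.
\end{proof}

\section{Globalness and influences}\label{sec:global}

We keep the assumptions on $d$ and $\epsilon$, and the conventions on $T$ and
$\gamma$. To prove Theorem~\ref{thm:global}, we bound the functions $J_S$ by
applying Bessel's inequality in links. As in \cite[Section 6]{GLL}, it is
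enough to have a pointwise bound that holds up to a function of small
$2$-norm.

\subsection{An approximate Bessel inequality}

\begin{lem}\label{lem:bessel}
Let $h$ be a function on an $\epsilon$-product space with at most $k$
coordinates, and let $\sigma^2=\sum_T\|h^{=T}\|_2^2$. Then both
$\|h^{\le d}\|_2^2$ and $\langle h,h^{\le d}\rangle$ lie in
$[0.9\sigma^2,1.1\sigma^2]$. Furthermore, $\sigma^2\le2\|h\|_2^2$.
\end{lem}

\begin{proof}
Let $T\ne T'$, say with $j\in T'\setminus T$. By
Lemma~\ref{lem:expansion}(2) with $p=2$,
\[
|\langle h^{=T},h^{=T'}\rangle|=|\langle h^{=T},A_{-j}h^{=T'}\rangle|
\le\gamma\sigma^2 .
\]
The first claim now follows from the expansions
\[
\|h^{\le d}\|_2^2=\sum_{T,T'}\langle h^{=T'},h^{=T}\rangle,\qquad
\langle h,h^{\le d}\rangle=\sum_T\langle A_Th,h^{=T}\rangle
=\sum_T\sum_{T'\subseteq T}\langle h^{=T'},h^{=T}\rangle .
\]
Cauchy--Schwarz then gives $(0.9\sigma^2)^2\le1.1\sigma^2\|h\|_2^2$, which
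implies the second.
\end{proof}

\subsection{Hypercontractivity for global functions}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Rescale $f$ and $\delta$ so that \eqref{eq:normal} holds, and fix $S$ with
$|S|\le d$. For $U\subseteq S$ and $W\subseteq[k]\setminus S$ with
$|W|\le d-|S|$, let
\[
f_{U,W}=\sum_{W'\subseteq W}(-1)^{|W\setminus W'|}A_{U\cup W'}f .
\]
Then $f^{=S\cup W}=\sum_{U\subseteq S}(-1)^{|S\setminus U|}f_{U,W}$, so
Cauchy--Schwarz gives
\[
J_S\le2^{|S|}\sum_{U\subseteq S}\sum_WA_S[f_{U,W}^2].
\]
The function $f_{U,W}$ depends only on $x_{U\cup W}$, and
$\|f_{U,W}\|_4\le4^d$ by \eqref{eq:mobius}. Applying
Lemma~\ref{lem:expansion}(1) once for each element of $S\setminus U$, we get
$\|A_S[f_{U,W}^2]-A_U[f_{U,W}^2]\|_2\le\gamma$.

For $x\in V_U$, the restriction $f_{U,W}(x,\cdot)$ is exactly the component
$f(x,\cdot)^{=W}$, computed with respect to $\mu_x$. Lemma~\ref{lem:bessel} in
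this link therefore shows that, pointwise,
\[
\sum_WA_U[f_{U,W}^2]\le2A_U[f^2]\le2\delta^2 .
\]
Altogether, $J_S\le2\cdot4^{|S|}\delta^2+e_S$ for a function $e_S$ with
$\|e_S\|_2\le\gamma$. We multiply by $J_S$, which is nonnegative and has
$2$-norm at most $(2k)^d$, and take expectations to obtain
\[
\|J_S\|_2^2\le2\cdot4^{|S|}\delta^2\sum_{T\supseteq S}\|f^{=T}\|_2^2+\gamma .
\]
Write $\sigma^2=\sum_T\|f^{=T}\|_2^2$. Summing over $S$ gives
\[
\Psi\le2\cdot16^d\delta^2\sum_T\|f^{=T}\|_2^2
\sum_{S\subseteq T}\Big(\frac34\Big)^{|S|}+\gamma
\le2\cdot28^d\delta^2\sigma^2+\gamma .
\]
By \eqref{eq:absorb}, $\|f^{\le d}\|_4^4\le\frac52\cdot28^d\delta^2\sigma^2$.
Both stated inequalities follow, since
$0.9\sigma^2\le\|f^{\le d}\|_2^2\le2.2\|f\|_2^2$ by Lemma~\ref{lem:bessel}.
\end{proof}

\section{Application to Fourier concentration}\label{sec:app}

We finish with the standard deduction from H\"older's inequality.

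\begin{proof}[Proof of Corollary~\ref{cor:conc}]
As $f$ is $\{0,1\}$-valued, $\|f\|_{4/3}^4=\|f\|_2^6$. By
Lemma~\ref{lem:bessel}, H\"older's inequality, and Theorem~\ref{thm:global},
\[
\Big(\frac9{11}\Big)^4\|f^{\le d}\|_2^8\le\langle f,f^{\le d}\rangle^4
\le\|f\|_{4/3}^4\|f^{\le d}\|_4^4
\le3\cdot28^d\delta^2\|f\|_2^6\|f^{\le d}\|_2^2 .
\]
Hence $\|f^{\le d}\|_2^6\le8\cdot64^d\delta^2\|f\|_2^6$, and we take cube
roots.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHKL}
Mitali Bafna, Max Hopkins, Tali Kaufman, and Shachar Lovett.
\newblock Hypercontractivity on high dimensional expanders.
\newblock In {\em STOC}, 2022. arXiv:2111.09444.

\bibitem{DDFH}
Yotam Dikstein, Irit Dinur, Yuval Filmus, and Prahladh Harsha.
\newblock Boolean function analysis on high-dimensional expanders.
\newblock In {\em APPROX/RANDOM}, 2018.

\bibitem{GLZ}
Evarist Gin\'e, Rafa\l{} Lata\l a, and Joel Zinn.
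\newblock Exponential and moment inequalities for $U$-statistics.
\newblock In {\em High Dimensional Probability II}, 2000. arXiv:math/0003228.

\bibitem{GLL}
Tom Gur, Noam Lifshitz, and Siqi Liu.
\newblock Hypercontractivity on high dimensional expanders.
\newblock In {\em STOC}, pages 176--184, 2022. Numbering refers to the full
version, arXiv:2111.09375.

\bibitem{Hop}
Max Hopkins.
\newblock Hypercontractivity on HDX II: Symmetrization and $q$-norms.
\newblock In {\em STOC}, 2025. arXiv:2408.16687.

\bibitem{Hop2}
Max Hopkins.
\newblock Toward a KKL theorem for any HDX.
\newblock arXiv:2606.29449, 2026.

\bibitem{KLLM}
Peter Keevash, Noam Lifshitz, Eoin Long, and Dor Minzer.
\newblock Hypercontractivity for global functions and sharp thresholds.
\newblock {\em Journal of the American Mathematical Society},
doi:10.1090/jams/1027. arXiv:1906.05568.

\bibitem{KLLM2}
Peter Keevash, Noam Lifshitz, Eoin Long, and Dor Minzer.
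\newblock Forbidden intersections for codes.
\newblock arXiv:2103.05050, 2021.

\bibitem{KLM}
Nathan Keller, Noam Lifshitz, and Omri Marcus.
\newblock Sharp hypercontractivity for global functions.
\newblock arXiv:2307.01356, 2023.

\bibitem{OD}
Ryan O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{Zhao}
Yu Zhao.
\newblock {\em Generalizations and Applications of Hypercontractivity and
Small-Set Expansion}.
\newblock PhD thesis, Carnegie Mellon University, 2021.

\end{thebibliography}

\end{document}
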